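\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sD}{\mathcal D}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[An Elementary Proof of USTP for Diagonally $F$-regular Algebras]
{An Elementary Proof of the Uniform Symbolic Topology Property for Diagonally $F$-regular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
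Let $R$ be a diagonally $F$-regular algebra over a field of positive characteristic. Carvajal-Rojas and Smolkin used a subadditivity theorem for test ideals to show that $\fp^{(hn)}\subset \fp^n$ for every prime $\fp\subset R$ of height $h\geq 1$. We deduce this directly from the definition, by a count of monomials and a cancellation in $R^{\otimes n}$. The deepest fact used is that the Hilbert--Samuel polynomial of a local ring has degree equal to the dimension. The proof applies to all Noetherian diagonally $F$-regular algebras.
\end{abstract}

\maketitle

\section{Introduction}

For a prime ideal $\fp$ in a Noetherian ring $R$, let $\fp^{(m)}$ be its $m$-th symbolic power, the contraction of $\fp^mR_\fp$ to $R$. For which rings does a single integer $h$ give
\begin{equation}\label{eqn.USTP}
\fp^{(hn)}\subset \fp^n
\end{equation}
for every $\fp$ and every $n$? Such rings are said to have the \emph{Uniform Symbolic Topology Property} (USTP).

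Ein--Lazarsfeld--Smith proved USTP for smooth complex varieties using multiplier ideals \cite{ELS}. M.~Hochster and C.~Huneke proved it for finite-dimensional regular rings containing a field using tight closure \cite{HH}. In both cases \eqref{eqn.USTP} holds as soon as $h\geq1$ is at least the height of $\fp$. Among singular rings, T.~Polstra established USTP for $F$-finite strongly $F$-regular domains \cite{Pol}, and H.~Luo and Polstra gave an explicit constant in the local case, which is larger than the height in general \cite{LP}.

J.~Carvajal-Rojas and D.~Smolkin had earlier found a class of rings, the \emph{diagonally $F$-regular} algebras, that allows singularities and yet retains the bound from the regular case. Our purpose is to give a short proof of their main theorem \cite[Theorem 4.1]{CRS}. They assume that $R$ is $F$-finite and essentially of finite type over a field; we need neither assumption.

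\begin{theoremA}[Theorem \ref{thm.Main}]
Let $R$ be a Noetherian diagonally $F$-regular algebra over a field, and let $h\geq1$. Then $\fp^{(hn)}\subset\fp^n$ for all $n$ and all primes $\fp$ of height at most $h$.\footnote{One must take $h\geq 1$, since $\fp^{(0)}=R$. Minimal primes are covered by $h=1$.} In particular, if $0<\dim R<\infty$, then $R$ has USTP with $h=\dim R$.
\end{theoremA}

To see what is being simplified, recall that the proof in \cite{CRS} passes through two kinds of test ideals:
\[
\fp^{(hn)}\subset \tau\bigl(R,\sD^{(n)};\fp^{(hn)}\bigr)
\subset \tau\bigl(R;(\fp^{(hn)})^{1/n}\bigr)^n\subset \fp^n .
\]
It therefore requires the existence of these ideals and their compatibility with localization. The middle containment is a subadditivity theorem. Following \cite{Smo20}, it rests on a decomposition of maps on $R^{\otimes n}$ into sums of tensor products, a restriction theorem for test ideals, and a nondegeneracy statement. The last containment uses minimal reductions over an infinite residue field, the invariance of test ideals under integral closure, and the Brian\c con--Skoda theorem for test ideals. We know of no other proof in the literature: \cite{PST} invokes this one, and \cite{Smo24} uses similar tools to get $\fp^{(2hn)}\subset\fp^n$ from a weaker hypothesis.

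We use none of these results. Suppose for the moment that $R$ is a domain, and let $0\neq x\in\fp^{(hn)}$. Counting monomials gives a constant $t$ such that $y=x^{\lceil q/n\rceil+t}$ lies in $\fp^{[q]}R_\fp$ for all $q=p^e$ (Lemma \ref{lem.Count}). By hypothesis, for some $q$ there is a $q^{-1}$-linear map $\vp$ that lifts to $R^{\otimes n}$ and sends $x^{n(t+1)}$ to $1$. Then
\[
x=\vp\bigl(x^{q+n(t+1)}\bigr)\in\vp(y^nR)\subset\fp^n .
\]
For the last step we place one copy of $y$ in each factor of $R^{\otimes n}$. Membership in $\fp\otimes\cdots\otimes\fp$ can be tested one factor at a time, and in each such test the denominator coming from $R_\fp$ cancels (Lemma \ref{lem.Cancel}).

The idea of working with roughly the $(q/n)$-th power of $x$ is taken from Hochster and Huneke's proof for regular rings \cite[\S1 and Lemma 2.4]{HH}. They cancel denominators using the flatness of Frobenius, or a substitute for it \cite[Lemma 3.5]{HH}. Our observation is that, after lifting to $R^{\otimes n}$, flatness over the ground field is enough. The use of the diagonal goes back to \cite{DEL} and is central to \cite{Smo20,CRS}. The closest precedent for our use of it is the proof of \cite[Theorem A]{Smo24}, which applies a lifted splitting to a tensor product of two ideals, but then decomposes the lifting and passes to test ideals.

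The proof of Theorem A is complete at the end of Section \ref{sec.USTP}. In Section \ref{sec.Segre}, which is independent of it, we also shorten the verification of the main example of \cite{CRS}, stated there over perfect fields.

\begin{theoremB}[Theorem \ref{thm.Segre}]
Over any field of positive characteristic, the Segre product of two polynomial rings is diagonally $F$-regular.
\end{theoremB}

\begin{convention}
We fix a field $k$ of characteristic $p>0$ and a Noetherian $k$-algebra $R$. Tensor products are taken over $k$, and $q$ always stands for $p^e$ with $e\geq0$. We write $R^\circ$ for the set of elements lying in no minimal prime of $R$.
\end{convention}

\section{Preliminaries}

Let $A$ be a ring of characteristic $p$. For an ideal $I\subset A$, let $I^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $I$. An additive map $\vp\colon A\to A$ is \emph{$q^{-1}$-linear} if $\vp(a^qb)=a\vp(b)$ for all $a,b\in A$. These maps are the elements of $\operatorname{Hom}_A(F^e_*A,A)$, and by definition they satisfy
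\begin{equation}\label{eqn.Bracket}
\vp\bigl(I^{[q]}\bigr)\subset I.
\end{equation}

We use one result from dimension theory \cite[Theorem 13.4]{Mat}: if $(A,\fm)$ is a Noetherian local ring, then for $j\gg0$ the length $\ell(A/\fm^j)$ is a polynomial in $j$ of degree $\dim A$.

The next lemma is well known. It is usually proved by enlarging the residue field and choosing a minimal reduction, as in \cite[Lemma 2.4]{HH}. Macaulay's standard monomials (cf.\ \cite[Theorem 15.3]{Eis}) give it directly.

\begin{lemma}\label{lem.Count}
Let $(A,\fm)$ be a Noetherian local ring of characteristic $p$ and dimension at most $h$, where $h\geq1$. There is an integer $t\geq0$ such that $\fm^{hq+t}\subset\fm^{[q]}$ for all $q$.
\end{lemma}

\begin{proof}
Write $\fm=(f_1,\dots,f_r)$ and order the formal monomials in the $f_i$ lexicographically. Call a monomial of degree $j$ \emph{standard} if its class in $\fm^j/\fm^{j+1}$ is not in the span of the classes of the smaller monomials of degree $j$. The standard monomials of degree $j$ give a basis of $\fm^j/\fm^{j+1}$, so they generate $\fm^j$ by Nakayama's lemma. Since the order respects multiplication, a multiple of a nonstandard monomial is nonstandard.

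As $\ell(A/\fm^j)=O(j^h)$, we can choose $N\geq1$ with $\ell(A/\fm^{(h+1)N})<N^{h+1}$. Then a standard monomial has at most $h$ exponents that are $\geq N$. Otherwise it would have at least $N^{h+1}$ divisors of degree less than $(h+1)N$, all standard, contrary to the choice of $N$.

Hence a standard monomial whose exponents are all less than $q$ has degree less than $hq+rN$. Every standard monomial of degree $hq+rN$ therefore lies in $\fm^{[q]}$, and we take $t=rN$.
\end{proof}

\section{Diagonal Cartier algebras and ordinary powers}

For $n\geq1$, let $\Delta_n\colon R^{\otimes n}\to R$ be the multiplication map.

\begin{definition}[{\cite[\S\S2--3]{CRS}; see also \cite[\S2]{PST}}]\label{def.DFR}
Let $\sD^{(n)}_e$ be the set of $q^{-1}$-linear maps $\vp\colon R\to R$ that have a \emph{lifting}, meaning a $q^{-1}$-linear map $\widehat\vp\colon R^{\otimes n}\to R^{\otimes n}$ with
\[
\Delta_n\circ\widehat\vp=\vp\circ\Delta_n .
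\]
These sets are the graded pieces of the \emph{$n$-th diagonal Cartier algebra} $\sD^{(n)}$. The algebra $R$ is \emph{$n$-diagonally $F$-regular} if for each $c\in R^\circ$ there are $e\geq1$ and $\vp\in\sD^{(n)}_e$ with $\vp(c)=1$. It is \emph{diagonally $F$-regular} if this holds for every $n$.
\end{definition}

An $n$-diagonally $F$-regular ring is reduced. Indeed, choose $\vp$ as above for $c=1$. If $a^p=0$, then $a=\vp(a^q)=0$.

The following lemma takes the place of subadditivity. For $n=1$ it is a familiar property of splitting ideals; cf.\ \cite[\S2]{Pol}.

\begin{lemma}\label{lem.Cancel}
Let $\fp\subset R$ be a prime ideal, and let $y\in R$ have image in $\fp^{[q]}R_\fp$. Then $\vp(y^nR)\subset\fp^n$ for every $\vp\in\sD^{(n)}_e$.
\end{lemma}

\begin{proof}
Choose $s\notin\fp$ with $sy\in\fp^{[q]}$, and a lifting $\widehat\vp$ of $\vp$. For $1\leq i\leq n$, set
\[
s_i=1\otimes\cdots\otimes s\otimes\cdots\otimes1,
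\qquad
\fp_i=R\otimes\cdots\otimes\fp\otimes\cdots\otimes R,
\]
with $s$ and $\fp$ in the $i$-th place. Multiplication by $s$ is injective on $R/\fp$, and tensoring over a field is exact. Thus multiplication by $s_i$ is injective on
\[
R^{\otimes n}/\fp_i=R\otimes\cdots\otimes R/\fp\otimes\cdots\otimes R.
\]

Given $b\in R$, put $w=by\otimes y\otimes\cdots\otimes y\in R^{\otimes n}$. The $i$-th factor of $s_i^qw$ is a multiple of $sy$, so $s_i^qw\in\fp_i^{[q]}$. By \eqref{eqn.Bracket},
\[
s_i\,\widehat\vp(w)=\widehat\vp(s_i^qw)\in\fp_i .
\]
Cancelling $s_i$ for each $i$, we get
\[
\widehat\vp(w)\in\fp_1\cap\cdots\cap\fp_n=\fp\otimes\cdots\otimes\fp .
\]
To see the equality, extend a $k$-basis of $\fp$ to one of $R$. Then $\fp_i$ is spanned by those tensors of basis elements whose $i$-th factor lies in $\fp$. Finally,
\[
\vp(by^n)=\vp\bigl(\Delta_n(w)\bigr)=\Delta_n\bigl(\widehat\vp(w)\bigr)
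\in\Delta_n(\fp\otimes\cdots\otimes\fp)=\fp^n. \qedhere
\]
\end{proof}

\section{USTP for diagonally $F$-regular algebras}\label{sec.USTP}

We now prove Theorem A, one value of $n$ at a time. The case $n=0$ is trivial.

\begin{theorem}\label{thm.Main}
Let $h,n\geq1$, and suppose that $R$ is $n$-diagonally $F$-regular. Then $\fp^{(hn)}\subset\fp^n$ for every prime $\fp\subset R$ of height at most $h$.
\end{theorem}

\begin{proof}
Let $x\in\fp^{(hn)}$, and let $t$ be given by Lemma \ref{lem.Count} for the ring $R_\fp$. Choose
\[
c\in R^\circ\cap\bigl(x^{n(t+1)}R+\Ann x\bigr).
\]
If $R$ is a domain and $x\neq0$, take $c=x^{n(t+1)}$. In general $c$ exists by prime avoidance: if a minimal prime $\eta$ contains $x$, then $x$ vanishes in the field $R_\eta$, so $\Ann x\not\subset\eta$.

By hypothesis there are $e$ and $\vp\in\sD^{(n)}_e$ with $\vp(c)=1$. Put $y=x^{\lceil q/n\rceil+t}$. Since $hn(\lceil q/n\rceil+t)\geq hq+t$, the image of $y$ in $R_\fp$ lies in
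\[
\fp^{hq+t}R_\fp\subset\fp^{[q]}R_\fp .
\]
Since $n(\lceil q/n\rceil+t)\leq q+n(t+1)$, we also have $x^qc\in x^{q+n(t+1)}R\subset y^nR$. Lemma \ref{lem.Cancel} now gives
\[
x=x\vp(c)=\vp(x^qc)\in\vp(y^nR)\subset\fp^n. \qedhere
\]
\end{proof}

\begin{remark}
In \cite[\S2]{CRS}, $F$-regularity is first expressed by the equality $\tau(R,\sD^{(n)})=R$ and then translated, for reduced rings, into the condition of Definition \ref{def.DFR}. Our proof does not depend on that translation. It shows that $x\vp(c)\in\fp^n$ for \emph{every} $e\geq0$ and $\vp\in\sD^{(n)}_e$. The elements $\vp(c)$ generate an ideal that contains the nonzerodivisor $c$ and is stable under $\sD^{(n)}$. By the minimality that defines the test ideal, this ideal contains $\tau(R,\sD^{(n)})$. So $\tau(R,\sD^{(n)})=R$ also gives $x\in\fp^n$.
\end{remark}

\section{On Segre products of polynomial rings}\label{sec.Segre}

The method of distributing variables among the tensor factors below is that of \cite[\S5.1]{CRS}; see \cite{PST} for its extension to certain Hibi rings. In \cite{CRS} it is applied to the element $x_0y_0$, and a localization criterion for $F$-regularity then handles all other elements. We apply it to an arbitrary element, which makes that criterion unnecessary.

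\begin{theorem}\label{thm.Segre}
The subring $R=k[x_iy_j\mid 0\leq i\leq r,\ 0\leq j\leq s]$ of the polynomial ring $S=k[x_0,\dots,x_r,y_0,\dots,y_s]$ is diagonally $F$-regular.
\end{theorem}

\begin{proof}
Define the weight of a monomial by $\wt=\deg_x-\deg_y$, so that $R$ is spanned by the monomials of weight zero. Fix $n\geq1$ and $0\neq c\in R$. Choose $e\geq1$ with $q>\deg c$, and a monomial $u$ that occurs in $c$ with coefficient $\gamma\neq0$. There is a $q^{-1}$-linear map $\lambda\colon k\to k$ with $\lambda(\gamma)=1$, since such maps are the linear functionals on the vector space $F^e_*k$.

Call a monomial \emph{reduced} if its exponents are all less than $q$. Each monomial is uniquely of the form $v^qm$ with $v$ a monomial and $m$ reduced. For $\alpha\in k$, set $\vp(\alpha v^qm)=\lambda(\alpha)v$ if $m=u$, and $\vp(\alpha v^qm)=0$ otherwise. This defines a $q^{-1}$-linear map on $S$. All monomials of $c$ are reduced, so $\vp(c)=1$.

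For each tuple $(m_1,\dots,m_n)$ of reduced monomials whose product has the form $w^qu$, we fix a factorization $w=w_1\cdots w_n$ into monomials. It may be arbitrary unless all the numbers $d_i=\wt(m_i)/q$ are integers, in which case we require $\wt(w_i)=d_i$ for all $i$. To see that this can be arranged, note that
\[
q\sum_{d_i>0}d_i\leq\sum_i\deg_xm_i=q\deg_xw+\deg_xu<q(\deg_xw+1).
\]
Thus $\sum_{d_i>0}d_i\leq\deg_xw$, and likewise $\sum_{d_i<0}|d_i|\leq\deg_yw$. So $w$ has enough variables, counted with multiplicity, to give $w_i$ exactly $d_i$ of the $x$'s when $d_i>0$ and $|d_i|$ of the $y$'s when $d_i<0$. What remains of $w$ has weight $\wt(w)-\sum_id_i=0$, and we multiply it into $w_1$.

Now define a $q^{-1}$-linear map on $S^{\otimes n}$ by
\[
\widehat\vp\bigl(\alpha\,v_1^qm_1\otimes\cdots\otimes v_n^qm_n\bigr)=
\begin{cases}
\lambda(\alpha)\,v_1w_1\otimes\cdots\otimes v_nw_n & \text{if } m_1\cdots m_n \text{ has the form } w^qu,\\
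0&\text{otherwise.}
\end{cases}
\]
By construction $\Delta_n\circ\widehat\vp=\vp\circ\Delta_n$. In the first case, if every $v_i^qm_i$ has weight zero, then every $d_i=-\wt(v_i)$ is an integer, so every $v_iw_i$ has weight zero. Hence $\widehat\vp$ preserves $R^{\otimes n}$, and $\vp$ preserves $R=\Delta_n(R^{\otimes n})$. The restriction of $\vp$ to $R$ thus lies in $\sD^{(n)}_e$ and sends $c$ to $1$.
\end{proof}

\end{document}
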